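\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,aliascnt}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=cyan,citecolor=red,urlcolor=red}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newaliascnt{question}{theorem}
\newtheorem{question}[question]{Question}
\aliascntresetthe{question}
\newaliascnt{lemma}{theorem}
\newtheorem{lemma}[lemma]{Lemma}
\aliascntresetthe{lemma}
\newaliascnt{proposition}{theorem}
\newtheorem{proposition}[proposition]{Proposition}
\aliascntresetthe{proposition}
\newaliascnt{corollary}{theorem}
\newtheorem{corollary}[corollary]{Corollary}
\aliascntresetthe{corollary}
\providecommand{\questionautorefname}{Question}
\providecommand{\lemmaautorefname}{Lemma}
\providecommand{\propositionautorefname}{Proposition}
\providecommand{\corollaryautorefname}{Corollary}

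\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\spec}{spec}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bfseries
The number of circuit sizes in a binary matroid of large cogirth
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wu asked how many distinct circuit sizes a simple connected binary matroid
must have if its smallest cocircuit has $d$ elements. We prove that the
answer has order $\log d$. More precisely, a nonempty simple binary matroid
with $s$ circuit sizes has a cocircuit of size $2^{O(s)}$, and binary affine
geometries show that exponential growth is necessary. The earlier lower
bounds required the Fano matroid or its dual to be excluded as a minor.
The proof treats circuits as the minimal words of a binary code, and combines
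Delsarte's bound for codes with few distances with an induction across the
gaps between circuit sizes.
\end{abstract}

\section{Introduction}
We use the notation of Oxley~\cite{Oxley2011} for finite matroids, and
logarithms are to base two. The ground set of a matroid $M$ is $E=E(M)$,
and $r$ and $r^*$ are the rank functions of $M$ and of its dual.
The \emph{girth} and the \emph{cogirth} of $M$ are the least sizes of a
circuit and of a cocircuit; the girth is infinite when there is no circuit.
The \emph{circuit spectrum} of $M$ is
\[
 \spec(M)=\{|C|:C\text{ is a circuit of }M\}.
\]

A simple graph of minimum degree $d$ has cycles of at least $d-1$ different
lengths, and much more is known about these lengths~\cite{Gao2022,Sudakov2008}.
For matroids, the cogirth takes the place of the minimum degree.
The following question of Wu is recorded by Wei, Wu, and Zhang, who note that
no general lower bound is known.

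\begin{question}[{\cite[Section~1]{Wei2026}}]\label{q:wu}
For which functions $f$ does every simple connected binary matroid $M$ of
cogirth $d\geq3$ satisfy $|\spec(M)|\geq f(d)$?
\end{question}

Wei, Wu, and Zhang~\cite{Wei2026} recently answered \autoref{q:wu} for
matroids that have no $F_7$-minor or no $F_7^*$-minor. Apart from $F_7$,
$F_7^*$, and $R_{10}$, these matroids have at least $d-1$ circuit sizes.
For unrestricted binary matroids, Murty~\cite{Murty1971} determined the
connected ones with a single circuit size, and Lemos, Reid, and
Wu~\cite{Lemos2011} determined those with two circuit sizes, the larger of
which is odd. Beavers and Oxley~\cite{Beavers2005} treated the spectra of
simple rank-$r$ binary matroids with at least $2^{r-1}$ elements.

No linear bound holds in general. As observed in~\cite{Wei2026}, the affine
geometry $AG(2s+1,2)$ has cogirth $4^s$ and only the $s$ circuit sizes
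$4,6,\ldots,2s+2$. We show that this example has the correct order of
magnitude. Connectivity is not needed, but simplicity is, as $U_{1,d}$ shows.

\begin{theorem}\label{thm:main}
Every nonempty simple binary matroid with $s$ distinct circuit sizes has a
cocircuit with at most $2^{10^8s}$ elements. In particular, for $d\geq3$, the
least number $f(d)$ of circuit sizes in a simple connected binary matroid of
cogirth at least $d$ satisfies
\[
 10^{-8}\log d\leq f(d)\leq\bigl\lceil\tfrac12\log d\bigr\rceil.
\]
\end{theorem}

The constant has not been optimized, and we do not determine the exact value
of $f(d)$. The theorem also bounds two other parameters. For a simple matroid
represented in a binary vector space $V$, the \emph{critical exponent} is the
least $k$ such that some linear map $V\to\GF(2)^k$ is nonzero on every element.

\begin{corollary}\label{cor:main}
A simple rank-$r$ binary matroid with $s$ distinct circuit sizes has at most
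$2^{10^8s}r$ elements and has critical exponent at most $10^8s+1$.
\end{corollary}

Both bounds are best possible apart from the constant $10^8$, by the examples
$AG(2s+1,2)$ and $PG(s,2)$, respectively.

The circuits of a binary matroid are the supports of the minimal words of a
binary linear code, and the cogirth is the dual distance of that code.
Delsarte~\cite{Delsarte1973} bounded the dual distance in terms of the number
of weights of \emph{all} codewords. That number can be arbitrarily large when
there are just two circuit sizes, as in $M(K_{3,n})$. We therefore apply
Delsarte's method to families of words whose pairwise sums split into few
circuits. At a sufficiently large gap in the spectrum, the circuits below the
gap form a matroid of their own, which allows the sizes to be handled in
groups. The group of smallest sizes is controlled by a density bound. Each
later group of $m$ sizes multiplies the bound on the cogirth by $2^{O(m)}$,
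however large those sizes are.

\section{Cycle spaces and counting bounds}

Let $M$ be a binary matroid. We identify subsets of $E$ with vectors over
$\GF(2)$, so $X+Y$ denotes symmetric difference. A \emph{cycle} is a disjoint
union of circuits, possibly empty, and the cycles form a vector space
$\cZ(M)$. A \emph{cocycle} is a set that meets every cycle in an even number
of elements. Every nonempty cocycle contains a cocircuit.

We use the following standard facts~\cite[Chapters~2, 3, and~9]{Oxley2011}.
For $X\subseteq E$, write $M.X=M/(E-X)$. Then
\[
 \cZ(M.X)=\{Y\cap X:Y\in\cZ(M)\},\qquad \dim\cZ(M.X)=r^*(X).
\]
Each circuit of $M.X$ is contained in a circuit of $M$, and the cocycles of
$M.X$ are the cocycles of $M$ contained in $X$. A \emph{cobasis} is the
complement of a basis. If $I$ is a cobasis, then $Y\mapsto Y\cap I$ is a
bijection from $\cZ(M)$ to the subsets of $I$. For $e\notin I$, the unique
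cocircuit in $I\cup\{e\}$ is the \emph{fundamental cocircuit} of $e$.
Finally, the base packing theorem of Edmonds~\cite{Edmonds1965}, applied to
the dual, states that $M.X$ has $b$ pairwise disjoint cobases if and only if
\begin{equation}\label{eq:edmonds}
 |X-W|\geq b\bigl(r^*(X)-r^*(W)\bigr)\qquad\text{for all }W\subseteq X.
\end{equation}

The \emph{distances} of a family of sets are the numbers $|Y+Y'|$ for distinct
members $Y,Y'$. The first part of the next lemma is due to
Delsarte~\cite{Delsarte1973}, and the second is a variant of its modular form,
for which see Frankl~\cite{Frankl1986}.

\begin{lemma}\label{lem:distances}
Let $\mathcal F$ be a family of subsets of an $n$-element set.
\begin{enumerate}
\item[\textup{(i)}] If $\mathcal F$ has at most $t$ distances, then
$|\mathcal F|\leq(n+1)^t$.
\item[\textup{(ii)}] If every distance is congruent to $2$ or $4$ modulo an
integer $\Delta>8$, then $|\mathcal F|\leq(n+1)^2$.
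\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $Y$, the number $|Y+Y'|$ is a real affine function of the incidence
vector of $Y'$. There are at most $(n+1)^t$ multilinear monomials of degree
at most $t$ in $n$ variables. Hence, for a real polynomial $p$ of degree at
most $t$, the matrix $\bigl(p(|Y+Y'|)\bigr)_{Y,Y'\in\mathcal F}$ has rank at
most $(n+1)^t$.

For (i), let the roots of $p$ be the distances. The matrix is then a nonzero
multiple of the identity. For (ii), take $p(z)=(z-2)(z-4)$. The diagonal
entries are $8$ and the other entries are multiples of $\Delta$. Some prime
$\pi$ divides $\Delta$ to a higher power than it divides $8$. After division
by the largest power of $\pi$ dividing $8$, the matrix is integral and is
nonsingular modulo $\pi$. In both cases its rank is $|\mathcal F|$.
\end{proof}

A first consequence is that large girth and few circuit sizes force the cycle
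space to have small dimension.

\begin{lemma}\label{lem:rate}
If a binary matroid $M$ has at most $n$ elements, at most $m$ circuit sizes,
and girth at least $g\geq1$, then
\[
 \dim\cZ(M)\leq4(m+1)^3\,\frac ng\,\log(n+1).
\]
\end{lemma}

\begin{proof}
Put $t=(m+1)^3$. Let $g\leq x\leq n$, and let $N$ be a restriction of $M$ of
girth at least $x$. The sum of two circuits of $N$ of size less than $2x$ is
a disjoint union of at most three circuits. By \autoref{lem:distances}(i),
$N$ has at most $(n+1)^t$ circuits of size less than $2x$.
In any nonempty collection of them, some element lies in a proportion at
least $x/n$. After $j$ greedy deletions, at most $(n+1)^t\exp(-jx/n)$ of these
circuits remain. Thus at most $2t(n/x)\log(n+1)$ deletions raise the girth to
at least $2x$.

Do this for $x=g,2g,4g,\ldots$ as long as $x\leq n$. At most
$4t(n/g)\log(n+1)$ elements are deleted in total, and the remaining set is
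independent.
\end{proof}

The next lemma splits a matroid at a gap in its spectrum.

\begin{lemma}\label{lem:gap}
Let $M$ be a binary matroid with no circuit size in the interval $(x,2x]$.
Then the circuits of size at most $x$ are the circuits of a binary matroid
$M_{\leq x}$ on $E$. If $I$ is a cobasis of $M_{\leq x}$, then
$M\backslash I$ has girth greater than $x$, and
\begin{equation}\label{eq:split}
 \cZ(M)=\cZ(M_{\leq x})\oplus\cZ(M\backslash I).
\end{equation}
Moreover, let $D_e$ be the fundamental cocircuit of $e\in E-I$ in
$M_{\leq x}$. For every cocircuit $W$ of $M\backslash I$, the set
$\sum_{e\in W}D_e$ is a nonempty cocycle of $M$.
\end{lemma}

\begin{proof}
Call a circuit short if its size is at most $x$, and let $\cU$ be the span of
the short circuits. Write a member of $\cU$ as a sum of short circuits whose
total size is minimum. If two summands $C,C'$ meet, then
$|C+C'|<|C|+|C'|\leq2x$. By hypothesis, $C+C'$ is then a disjoint union of
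short circuits, contrary to minimality. So every member of $\cU$ is a
disjoint union of short circuits, and the binary matroid with cycle space
$\cU$ has exactly the short circuits as its circuits.

Every short circuit meets $I$, and every cycle of $M$ agrees on $I$ with a
unique member of $\cU$. This gives the girth assertion and \eqref{eq:split}.
The set $D=\sum_{e\in W}D_e$ is a cocycle of $M_{\leq x}$ with $D-I=W$.
It is therefore nonempty and orthogonal to both summands in \eqref{eq:split}.
\end{proof}

The bounds above depend on the number of elements, so we need to pass to
small restrictions. For this we use a result of Seymour
(see Ding, Oporowski, and Oxley~\cite{Ding1995}): if $C$ is a largest circuit
of a connected matroid $M$, then every circuit of $M/C$ has fewer than $|C|$
elements. Iterating it gives a decomposition of quadratic depth; compare
Kardo\v{s}, Kr\'al', Liebenau, and Mach~\cite{Kardos2017}.

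\begin{lemma}\label{lem:local}
Let $c\geq1$, and let $M$ be a binary matroid whose circuits have at most
$c$ elements.
\begin{enumerate}
\item[\textup{(i)}] If $M$ is loopless, then $E$ is a union of at most $r(M)$
flats, each of rank at most $c^2$.
\item[\textup{(ii)}] Let $P\subseteq E$ with $|P|\geq\delta|E|>0$. There are a
restriction $N$ of $M$ and a set $P'\subseteq P\cap E(N)$ such that
\[
 |E(N)|\leq6c^2/\delta,\qquad |P'|\geq\delta|E(N)|/18>0,
\]
and every cocycle of $N$ contained in $P'$ is a cocycle of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a rooted forest of \emph{pieces}. Each piece $X$ comes with a set
$F_X$ such that $X$ is a component of $M/F_X$. The roots are the components
of $M$, with $F_X=\emptyset$. Given a piece $X$, put $C_X=X$ if $|X|=1$, and
otherwise let $C_X$ be a largest circuit of $(M/F_X)|X$. Put
$H_X=F_X\cup C_X$. The children of $X$ are the components $X'$ of
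$(M/H_X)|(X-C_X)$, with $F_{X'}=H_X$. The sets $C_X$ partition $E$.
By Seymour's result their sizes strictly decrease from parent to child, so
$|H_X|\leq c^2$.

The ranks $r_{M/F_X}(C_X)$ sum to $r(M)$, so at most $r(M)$ of them are
positive. If this rank is zero, then $X$ is a loop of $M/F_X$. When $M$ is
loopless, such a piece has a parent $X'$, it is spanned by $H_{X'}$, and the
rank associated with $X'$ is positive. The closures of the sets $H_X$ with
positive associated rank therefore cover $E$, proving (i).

For (ii), put $n=|E|$ and $t=2c^2/\delta$. If $n\leq t$, take $N=M$ and
$P'=P$. Otherwise, call a piece big if it has at least $t$ elements, and
small if not. The minimal big pieces are pairwise disjoint, so their number
$k$ is at most $n/t$. Let $H_1,\ldots,H_k$ be their sets $H_X$, and put
$H_0=\emptyset$. The union $H$ of these sets is the union of the $C_X$ over
all big pieces, and $|H|\leq c^2n/t=\delta n/2$.

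The maximal small pieces partition $E-H$. Each such piece $X$ has
$F_X\subseteq H_i$ for some $i$, and is then a separator of $M/H_i$.
Assign it to one such $i$. For each $i$, group the assigned pieces into
unions of size less than $2t$, all but at most one of size at least $t$.
There are at most $n/t+k+1\leq3n/t$ groups. Hence some group $X$, belonging
to an index $i$, has $|X\cap P|\geq\delta t/6$.
Take $N=M|(H_i\cup X)$ and $P'=X\cap P$. Then $|E(N)|\leq3t$, which gives both
inequalities. Since $X$ is a separator of $M/H_i$, we have
$M.X=(M/H_i)|X=N.X$, so $M$ and $N$ have the same cocycles inside $X$.
\end{proof}

\section{A density bound}

In this section, $M$ is a nonempty simple binary matroid of rank $r$ with at
most $s$ circuit sizes, where $s\geq1$. We regard $E$ as a set of nonzero
vectors of $V=\GF(2)^r$, write $\spn X$ for the linear span of $X$, and put
\[
 R=2500s.
\]
Suppose that $Y$ and $Z$ are circuits containing $e$. Then
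\begin{equation}\label{eq:glue}
 \spn Y\cap\spn Z=\spn e\quad\Longrightarrow\quad
 Y+Z\text{ is a circuit of size }|Y|+|Z|-2.
\end{equation}
Indeed, $Y\cap Z=\{e\}$. If subsets of $Y-\{e\}$ and $Z-\{e\}$ have the same
vector sum, then that sum is $0$ or $e$, so the subsets are both empty or
both full.

We first use \eqref{eq:glue} to find a large restriction whose small circuit
sizes have additive structure.

\begin{lemma}\label{lem:semigroup}
There are a set $X\subseteq E$ with $|X|\geq|E|/2^{s+4R+1}$ and a set $S$ of
nonnegative integers, containing $0$ and closed under addition, such that
$|S\cap[0,R]|\leq s$ and $|Z|-2\in S$ for every circuit $Z\subseteq X$ with
$|Z|\leq R$.
\end{lemma}

\begin{proof}
A subspace $F$ of $V$ \emph{blocks} a family of circuits at their common
element $e$ if $e\in F$, $\dim F\leq3R$, and $\spn Z\cap F\neq\spn e$ for every
$Z$ in the family. Let $\Lambda(e)$ be the set of $\ell\in\{3,\ldots,R\}$ such
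that the $\ell$-element circuits containing $e$ cannot be blocked at $e$.
An empty family can be blocked, so $\Lambda(e)\subseteq\spec(M)$.
Hence there is a set $X_1$ with $|X_1|\geq|E|/2^s$ on which $\Lambda(e)$ has a
constant value $\Lambda$. We assign at most $R$ subspaces to each $e\in X_1$,
according to two cases.

Suppose first that there is a nonempty $X_2\subseteq X_1$ such that, for every
$e\in X_2$, the circuits of $M|X_2$ that contain $e$ and have size at most $R$
cannot be blocked at $e$. Start with one of these circuits, say $Y$.
While $|Y|<R$, the subspace $\spn Y$ fails to block at an element of $Y$, so
\eqref{eq:glue} gives a circuit in $X_2$ that is longer by between $1$ and
$R-2$. We thus obtain a circuit $Y\subseteq X_1$ with $R\leq|Y|<2R$.

Let $S$ consist of all sums $v=\sum_{i=1}^h(\ell_i-2)$ with $h\geq0$ and
$\ell_i\in\Lambda$. If $v\leq R$, then $h\leq R$, and we may choose distinct
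$e_1,\ldots,e_h\in Y$. For $i=1,\ldots,h$, apply \eqref{eq:glue} to the current
circuit and an $\ell_i$-element circuit through $e_i$. This is possible
because the current circuit contains $e_i$ and has fewer than $3R$ elements,
and $\ell_i\in\Lambda(e_i)$. It follows that $|Y|+v\in\spec(M)$.
Therefore $|S\cap[0,R]|\leq s$. For each $e\in X_1$ and each
$\ell\in\{3,\ldots,R\}-\Lambda$, assign to $e$ a subspace that blocks the
$\ell$-element circuits at $e$.

If there is no such $X_2$, put $S=\{0\}$. By removing elements one at a time,
we can order $X_1$ so that, for each $e$, the circuits in $X_1$ of size at
most $R$ with first element $e$ can be blocked at $e$. Assign a blocking
subspace to $e$.

In either case, let $B_e$ be the union of the subspaces assigned to $e$, with
$0$ and $e$ removed. Then $|B_e|\leq R2^{3R}\leq2^{4R-1}$. Choose a linear map
$\varphi:V\to\GF(2)^{4R}$ uniformly at random, and put
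\[
 X=\{e\in X_1:\varphi(e)=0\text{ and }\varphi(v)\neq0\text{ for all }v\in B_e\}.
\]
Distinct nonzero vectors have independent uniform images, so each $e\in X_1$
lies in $X$ with probability at least $2^{-4R-1}$. Fix $\varphi$ with
$|X|\geq2^{-4R-1}|X_1|$. If $Z\subseteq X$ is a circuit, then
$\spn Z\subseteq\ker\varphi$. Hence $\spn Z\cap F=\spn e$ for every $e\in Z$
and every $F$ assigned to $e$. If also $|Z|\leq R$, this gives
$|Z|\in\Lambda$ in the first case and a contradiction in the second.
\end{proof}

Fix $X$ and $S$ as in \autoref{lem:semigroup}. Each initial part of $S$ is
either very sparse or has a large common divisor. To see this, we reduce
modulo the largest element, as in Lev~\cite{Lev1996}, and use Kneser's
theorem~\cite[Chapter~4]{Nathanson1996}: if $B$ is a nonempty subset of a
finite abelian group and $H$ is the stabilizer of the $h$-fold sumset $hB$,
then $|hB|\geq h|B+H|-(h-1)|H|$. In that statement and in the next proof,
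$B+H$ denotes a sumset.

\begin{lemma}\label{lem:additive}
Let $0<y\leq R/2$ and $A=S\cap[0,y]$. If $A\neq\{0\}$, then
\[
 \gcd A\geq625\qquad\text{or}\qquad |A|\leq64sy^2/R^2.
\]
\end{lemma}

\begin{proof}
Put $a=\max A$, $\Delta=\gcd A$, and $h=\lfloor R/(2a)\rfloor\geq R/(4a)$.
The image $B$ of $A$ in $\mathbb Z/a\mathbb Z$ contains $0$, has
$|A|-1\geq|A|/2$ elements, and generates a subgroup $G$ of order $a/\Delta$.
Let $H\leq G$ be the stabilizer of $hB$. If $H=G$, then $|hB|=a/\Delta$.
Otherwise $|B+H|\geq2|H|$, and Kneser's theorem gives
$|hB|\geq h|B+H|/2\geq h|A|/4$.

Each residue in $hB$ is represented by some $v\in S$ with $v\leq ha$, and
$v,v+a,\ldots,v+(h-1)a$ all lie in $S\cap[0,R]$. Thus $s\geq h|hB|$.
In the first case this gives $\Delta\geq R/(4s)=625$, and in the second it
gives $|A|\leq4s/h^2\leq64sy^2/R^2$.
\end{proof}

We now destroy the circuits of $M|X$ in order of size, losing few elements at
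each step.

\begin{proposition}\label{prop:density}
The matroid $M$ has at most $2^{10003s}(r+1)^{42}$ elements.
\end{proposition}

\begin{proof}
Put $n=|X|$. By \autoref{lem:semigroup}, it suffices to prove that
$n\leq2(r+1)^{42}$. Let $x\geq3$, let $N$ be a nonempty restriction of $M|X$
of girth at least $x$, and let $\cC$ be its family of circuits of size less
than $5x/4$. The sum of two distinct members of $\cC$ has size less than
$5x/2$, so it is a circuit or a disjoint union of two circuits. We show that
\begin{equation}\label{eq:short-count}
 |\cC|\leq2^{3x}(n+1)^{\varepsilon(x)x},\qquad\text{where}\quad
 \varepsilon(x)=
 \begin{cases}
 1152sx/R^2,&x<200,\\
 1152sx/R^2+2/x,&200\leq x\leq R/6,\\
 5s/x,&x>R/6.
 \end{cases}
\end{equation}

Suppose that $x\leq R/6$ and $\cC\neq\emptyset$. Then $A=S\cap[0,3x]$ is not
$\{0\}$, and every distance of $\cC$ has the form $a+2$ or $a+4$ with $a\in A$.
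If $\gcd A\geq625$, then $x\geq200$ and \autoref{lem:distances}(ii) gives
$|\cC|\leq(n+1)^2$. Otherwise, by \autoref{lem:additive}, there are at most
$1152sx^2/R^2$ distances, and \autoref{lem:distances}(i) applies.

Suppose that $x>R/6$. Call two members of $\cC$, possibly equal, close if they
share at least $x/4$ elements. The sum of two distinct close members has size
less than $2x$ and is a circuit. By \autoref{lem:distances}(i), a given set of
at least $x/4$ elements lies in at most $(n+1)^s$ members of $\cC$.
Each member is therefore close to at most $\beta=2^{5x/4}(n+1)^s$ members.

Let $Z,Z'\in\cC$ be distinct and not disjoint, and suppose that $Z+Z'$ is a
disjoint union of two circuits. The smaller one, $Y$, belongs to $\cC$ and
differs from $Z$ and $Z'$. From $|Y+Z|\geq x$ we get
$|Y\cap Z|<|Y|/2+x/8$, and so
\[
 |Y\cap Z'|=|Y|-|Y\cap Z|>3x/8.
\]
By symmetry, $Y$ is close to both $Z$ and $Z'$.
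Now let $\ell$ be the most frequent size in $\cC$. Greedily choose at least
$|\cC|/(s\beta^2)$ members of size $\ell$, no two of which are close to a
common member of $\cC$. Their distances lie in $\spec(M)\cup\{2\ell\}$. Hence
\[
 |\cC|\leq s\beta^2(n+1)^{s+1}\leq2^{3x}(n+1)^{5s},
\]
which completes the proof of \eqref{eq:short-count}.

Put $p=(n+1)^{-\varepsilon(x)}/16$. Then $N$ has a restriction of girth at
least $5x/4$ with at least $p|E(N)|/2$ elements. If $p|E(N)|<1$, a single
element suffices. Otherwise, keep each element independently with probability
$p$, and delete one element from each surviving member of $\cC$.
By \eqref{eq:short-count}, the expected number of these members is at most
$|\cC|p^x\leq1/2$, which gives the assertion.

Starting with $M|X$, apply this step for $x=3(5/4)^j$, $j=0,1,\ldots$, as
long as $x\leq r+1$. There are at most $4\log(r+1)$ steps. Summing three
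geometric series gives
\[
 \sum_x\varepsilon(x)\leq
 5\Bigl(\frac{1152s}{6R}+\frac2{200}+\frac{30s}R\Bigr)<\frac12.
\]
The final restriction is independent, so
\[
 r\geq n\,32^{-4\log(r+1)}(n+1)^{-1/2}\geq(r+1)^{-20}\sqrt{n/2}.
\]
Thus $n\leq2(r+1)^{42}$.
\end{proof}

\section{Small cocircuits}

We turn to matroids of large girth. For the induction, the small cocircuit
must be found inside a prescribed set $P$. The first step finds a large
subset of $P$ of comparatively small dual rank. In this lemma and the next,
short cycles are counted through disjoint cobases, in the way that
Karger~\cite{Karger2000} counts small cuts through packings of spanning trees.

\begin{lemma}\label{lem:first-set}
Let $M$ be an $n$-element binary matroid with at most $m$ circuit sizes,
where $m\geq1$, and let
\[
 u\geq\max\{2^m,\ 4(m+1)^3\log(n+1)\}.
\]
Suppose that $M$ has girth at least $u^{40}$, and that $P\subseteq E$ contains
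no coloop and satisfies $|P|\geq n/u^2>0$. Then some $X\subseteq P$ has
$|X|\geq u^{35}$ and $r^*(X)\leq u^{13}$.
\end{lemma}

\begin{proof}
List the circuit sizes in increasing order, and cut the list wherever the
ratio of consecutive terms exceeds two. Let there be $k\leq m$ blocks, the
$i$th having least term $g_i$ and greatest term $c_i$. Then $c_i\leq ug_i$ and
$g_{i+1}>2c_i$. Put $N_i=M_{\leq c_i}$, and let $N_0$ be the free matroid on
$E$. Thus $N_k=M$. Apply \autoref{lem:gap} to $N_i$, and \autoref{lem:rate}
to the deletion from $N_i$ of a cobasis of $N_{i-1}$. This gives
\begin{equation}\label{eq:layers}
 \dim\cZ(N_i)-\dim\cZ(N_{i-1})\leq un/g_i\qquad(1\leq i\leq k).
\end{equation}

For some $a$, at least $|P|/m$ elements of $P$ are coloops of $N_{a-1}$ but
not of $N_a$. A uniformly random cycle of $N_a$ contains each of them with
probability $1/2$. So some cycle of $N_a$ contains a set $P_1$ of these
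elements with $|P_1|\geq|P|/(2m)\geq2n/u^3$. The cycles of $N_{a-1}$ avoid
$P_1$, and \eqref{eq:layers} gives
\[
 r^*(P_1)\leq\sum_{i\geq a}un/g_i\leq2un/g_a.
\]
Put $b=\lfloor g_a/(2u^4)\rfloor\geq g_a/u^5$, and choose $Q\subseteq P_1$ to
maximize $|Q|-b\,r^*(Q)$. Then $|Q|\geq|P_1|-b\,r^*(P_1)\geq n/u^3$, and $M.Q$
has $b$ disjoint cobases by \eqref{eq:edmonds}. In particular, every nonempty
cycle of $M.Q$ has at least $b$ elements.

The set $Q$ is a cycle of $N_a.Q$. Partition it into circuits
$X_1,\ldots,X_p$ of that matroid. Then $b\leq|X_j|\leq c_a$, so
\begin{equation}\label{eq:parts}
 |X_j|\geq u^{35},\qquad p\geq n/(u^4g_a).
\end{equation}
For $i\geq a$, a cycle of $M.Q$ of size at most $c_i$ meets one of the $b$
cobases in at most $c_i/b$ elements, and is determined by that intersection.
The number $h_i$ of such cycles is therefore at most
$b(n+1)^{c_i/b}\leq(n+1)^{2c_i/b}$. Hence
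\begin{equation}\label{eq:cycle-count}
 \log h_i\leq uc_i/b\leq u^7g_i/g_a.
\end{equation}

Let $\cU_{a-1}$ be the span of $X_1,\ldots,X_p$, and put $\cU_i=\cZ(N_i.Q)$
for $a\leq i\leq k$. These spaces increase with $i$, and
$\dim\cU_i-\dim\cU_{i-1}\leq un/g_i$ by \eqref{eq:layers}.
Suppose that $\cW$ is a subspace with
$\cU_{i-1}\subseteq\cW\subsetneq\cU_i$. Choose $Y\in\cU_i-\cW$ so that
$J=\{j:Y\cap X_j\neq\emptyset\}$ is as small as possible.
For each $T\subseteq J$, the cycle $Y+\sum_{j\in T}X_j$ also lies in
$\cU_i-\cW$. It contains a circuit $Z_T$ of $N_i.Q$ that is not in $\cW$.
By the choice of $J$, this circuit meets $X_j$ for every $j\in J$.
The set $Z_T\cap X_j$ is contained in $Y$ when $j\notin T$, and is disjoint
from $Y$ when $j\in T$. Thus the circuits $Z_T$ are distinct. As
$|Z_T|\leq c_i$, we have $2^{|J|}\leq h_i$, and \eqref{eq:cycle-count} gives
$|J|\leq u^7g_i/g_a$.

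It follows that $\cU_i$ is spanned by $\cU_{i-1}$ and at most $un/g_i$ further
cycles, each meeting at most $u^7g_i/g_a$ of the sets $X_j$. Over all $i$,
there are at most $mu^8n/g_a$ pairs consisting of one of these cycles and a
set $X_j$ that it meets. By \eqref{eq:parts}, some $X_j$ meets at most
$mu^{12}$ of the cycles. Their intersections with $X_j$, together with $X_j$
itself, span $\cZ(M.X_j)$. Therefore $r^*(X_j)\leq mu^{12}+1\leq u^{13}$.
\end{proof}

The second step lowers the dual rank further. On a suitably dense subset,
almost every cycle splits into a bounded number of circuits, so
\autoref{lem:distances} can be applied to a random family.

\begin{lemma}\label{lem:second-set}
Let $M$ be an $n$-element binary matroid with at most $m$ circuit sizes, let
$X_0\subseteq E$ be nonempty and contain no coloop, and let $\alpha\geq2$.
Then some $X\subseteq X_0$ satisfies
\[
 |X|\geq\frac{|X_0|}{r^*(X_0)^\alpha},\qquad
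 r^*(X)^{1-1/\alpha}\leq12(m+1)^{4096}\log(n+1).
\]
\end{lemma}

\begin{proof}
Choose a nonempty $X\subseteq X_0$ maximizing $|X|/r^*(X)^\alpha$, and put
$k=r^*(X)\geq1$. The first inequality is immediate. For $W\subseteq X$,
\begin{equation}\label{eq:dense}
 \frac{|W|}{|X|}\leq\Bigl(\frac{r^*(W)}k\Bigr)^\alpha\leq\frac{r^*(W)}k.
\end{equation}
By \eqref{eq:edmonds}, the matroid $M.X$ has disjoint cobases
$I_1,\ldots,I_b$, where $b=\lfloor|X|/k\rfloor\geq|X|/(2k)$.

For a nonempty cycle $Z$ of $M.X$, put $\iota(Z)=\min_j|Z\cap I_j|\geq1$.
At most $b\binom ki$ cycles have $\iota(Z)=i$. Each of them has at least $bi$
elements, so \eqref{eq:dense} gives $r^*(Z)\geq k(i/(2k))^{1/\alpha}$.
If $1\leq i\leq k/4096$, then
\[
 \log\binom ki\leq i\log\frac{3k}i
 \leq\frac k2\Bigl(\frac i{2k}\Bigr)^{1/2}
 \leq\frac k2\Bigl(\frac i{2k}\Bigr)^{1/\alpha}.
\]
Here we used $\sqrt\theta\,\log(3/\theta)<1/4$ for $0<\theta\leq1/4096$.

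Call a cycle of $M.X$ good if it is nonempty and contains no nonempty cycle
$Z$ with $\iota(Z)\leq k/4096$. A uniformly random cycle contains a given
cycle $Z$ with probability $2^{-r^*(Z)}$. The probability $\eta$ that it is
not good therefore satisfies
\begin{equation}\label{eq:bad}
 \eta\leq2^{-k}+\sum_{1\leq i\leq k/4096}b\,2^{-\frac k2(i/(2k))^{1/\alpha}}
 \leq(n+1)\,2^{-k^{1-1/\alpha}/4}.
\end{equation}
Since $|I_1|=k$, a good cycle contains fewer than $4096$ pairwise disjoint
nonempty cycles.

Extend $I_1$ to a cobasis $I$ of $M$. Then $I\cap X=I_1$, and
$Y\mapsto Y\cap X$ is an isomorphism from $\cZ(M\backslash(I-X))$ onto
$\cZ(M.X)$. Call the inverse image of a cycle its lift. Disjoint circuits in
a lift meet $X$ in disjoint nonempty cycles. So the lift of a good cycle is a
disjoint union of fewer than $4096$ circuits of $M$, and its size has at most
$t=(m+1)^{4096}$ possible values.

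Choose $(n+1)^t+1$ cycles of $M.X$ independently and uniformly. There are at
most $(n+1)^{2t}$ pairs, and the sum of each pair is uniformly distributed.
If $\eta<(n+1)^{-2t}$, then for some choice all these sums are good. The lifts
are then distinct and have at most $t$ distances, contrary to
\autoref{lem:distances}(i). Hence $\eta\geq(n+1)^{-2t}$, and \eqref{eq:bad}
gives $k^{1-1/\alpha}\leq4(2t+1)\log(n+1)\leq12t\log(n+1)$.
\end{proof}

For the rest of the paper, put $K=20000$. The two lemmas give a small
cocircuit when the largest circuit size is bounded in terms of the girth.

\begin{proposition}\label{prop:group}
Let $m\geq1$ and $u\geq2^{Km}$. Let $M$ be a binary matroid with at most $m$
circuit sizes, all lying between $u^{40}$ and $u^{80^m}$. Then every
$P\subseteq E$ with $|P|\geq|E|/(2u)>0$ contains a cocircuit of size at most
$2^{Km}$.
\end{proposition}

\begin{proof}
Put $c=u^{80^m}$. By \autoref{lem:local}(ii), it suffices to find the
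cocircuit under the assumptions
\[
 n=|E|\leq12uc^2<c^3-1,\qquad |P|\geq n/(36u)\geq n/u^2>0.
\]
We may also assume that $P$ contains no coloop. Put $\mu=2^{4110m}\log u$.
Since $\log(n+1)\leq3\cdot80^m\log u$ and $\log u\geq Km$, we have
\[
 12(m+1)^{4096}\log(n+1)\leq\mu\leq\sqrt u.
\]

By \autoref{lem:first-set}, some $X_0\subseteq P$ has $|X_0|\geq u^{35}$ and
$r^*(X_0)\leq u^{13}$. Applying \autoref{lem:second-set} with $\alpha=2$ gives
$X_1\subseteq X_0$ with $|X_1|\geq u^9$ and $r^*(X_1)\leq\mu^2$.
Apply it again to $X_1$, now with $\alpha=\log u/\log\mu\geq2$. We obtain
$X_2\subseteq X_1$ such that $|X_2|\geq u^7$ and $k=r^*(X_2)$ satisfies
$k\leq\mu k^{1/\alpha}\leq\mu\cdot\mu^{2/\alpha}$. Moreover,
\[
 \log\bigl(\mu^{2/\alpha}\bigr)=\frac{2(\log\mu)^2}{\log u}
 \leq\frac{4(4110m)^2+4(\log\log u)^2}{\log u}\leq3400m.
\]
Thus $k\leq2^{7510m}\log u$. For $j=2^{7510m}+1\leq u$, it follows that
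\[
 \binom{|X_2|}j\geq\Bigl(\frac{|X_2|}j\Bigr)^j\geq u^j>2^k.
\]
Two distinct $j$-element subsets of $X_2$ therefore define the same linear
functional on the $k$-dimensional space $\cZ(M.X_2)$. Their sum is a nonempty
cocycle in $P$ of size at most $2j\leq2^{Km}$.
\end{proof}

An induction across the large gaps of the spectrum removes the upper bound on
the circuit sizes.

\begin{proposition}\label{prop:girth}
Let $s\geq0$ and $u\geq2^{Ks}$. Let $M$ be a binary matroid with at most $s$
circuit sizes and girth at least $u^{40}$. Then every $P\subseteq E$ with
$|P|\geq|E|/u>0$ contains a cocircuit of size at most $2^{Ks}$.
\end{proposition}

\begin{proof}
We use induction on $s$. If $M$ has no circuit, every element is a coloop.
Otherwise, increase $u$ so that the girth equals $u^{40}$. Let $x$ be the
least circuit size for which there is no circuit size in $(x,x^{80}]$, and
let $m\geq1$ be the number of circuit sizes that are at most $x$. Then
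$x\leq(u^{40})^{80^{m-1}}\leq u^{80^m}$, so \autoref{prop:group} applies to
$N=M_{\leq x}$.

We choose cocircuits $D_1,\ldots,D_q$ of $N$ as follows. Initially every
element of $P$ is available. While at least half of $P$ is available, use
\autoref{prop:group} to choose a cocircuit $D_j$ of available elements with
$|D_j|\leq2^{Km}\leq u$, and fix $e_j\in D_j$. For each $f\in D_j-\{e_j\}$,
choose a circuit $C_f$ of $N$ with $C_f\cap D_j=\{e_j,f\}$. Such a circuit is
obtained by adding $e_j$ and $f$ to a basis of the hyperplane $E-D_j$.
Make $D_j$ and all these circuits unavailable. Each step affects at most $ux$
elements, so the process ends with
\[
 q\geq\frac{|P|}{2ux}\geq\frac{|E|}{2u^2x}\geq\frac{|E|}{x^2}.
\]

Put $I_0=\bigcup_j(D_j-\{e_j\})$. For $f\in D_j-\{e_j\}$, the circuit $C_f$
meets $D_j-\{e_j\}$ only in $f$, and avoids every $D_i$ with $i>j$.
The sets $C_f\cap I_0$, for $f\in I_0$, are therefore linearly independent.
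So $I_0$ is contained in a cobasis $I$ of $N$. A cobasis contains no
cocircuit. Hence $e_j\notin I$, and $D_j$ is the fundamental cocircuit of
$e_j$.

By \autoref{lem:gap}, the matroid $M\backslash I$ has at most $s-m$ circuit
sizes, all greater than $x^{80}=(x^2)^{40}$. Apply the induction hypothesis to
it, with $x^2$ in place of $u$. We obtain a cocircuit
$W\subseteq\{e_1,\ldots,e_q\}$ of $M\backslash I$ with $|W|\leq2^{K(s-m)}$.
By \autoref{lem:gap} again, $\sum_{e_j\in W}D_j$ is a nonempty cocycle of $M$.
It lies in $P$ and has at most $2^{Km}|W|\leq2^{Ks}$ elements.
\end{proof}

It remains to pass from a simple matroid to one of large girth.
\autoref{prop:density} shows that this costs only a factor $2^{O(s)}$.

\begin{proof}[Proof of \autoref{thm:main}]
Let $M$ be a nonempty simple binary matroid with $s$ circuit sizes. If $s=0$,
then $M$ has a coloop. Suppose that $s\geq1$, and put $u=2^{Ks}$. One of the
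$s+1$ disjoint intervals $(x,2x]$ with $x=2^ju^{40}$ and $0\leq j\leq s$
contains no circuit size. Fix this $x$, so that
\[
 2^{800000s}\leq x\leq2^{800001s}.
\]
The matroid $N=M_{\leq x}$ is simple and has at most $s$ circuit sizes.
Let $B$ be a basis of $N$, and put $I=E-B$. By \autoref{lem:local}(i) and
\autoref{prop:density},
\[
 |E|\leq2^{10003s}(x^2+1)^{42}|B|\leq x^{85}|B|.
\]

For $e\in B$, let $D_e$ be its fundamental cocircuit in $N$. An element
$f\in I$ lies in $D_e$ exactly when $e$ lies in the fundamental circuit of
$f$. Every element therefore lies in at most $x$ of the sets $D_e$, and
\[
 \sum_{e\in B}|D_e|\leq x|E|\leq x^{86}|B|.
\]
Thus $P=\{e\in B:|D_e|\leq2x^{86}\}$ contains at least half of $B$.

The matroid $M\backslash I$ has ground set $B$ and girth greater than
$u^{40}$. By \autoref{prop:girth}, it has a cocircuit $W\subseteq P$ with
$|W|\leq u$. By \autoref{lem:gap}, the set $\sum_{e\in W}D_e$ contains a
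cocircuit of $M$, whose size is at most
\[
 2x^{86}u\leq x^{87}\leq2^{10^8s}.
\]
This proves the first assertion and the lower bound on $f(d)$. The upper
bound is given by $AG(2s+1,2)$ with $s=\lceil\frac12\log d\rceil$.
\end{proof}

\begin{proof}[Proof of \autoref{cor:main}]
Put $k=10^8s$. We use induction on $r$ for simple binary matroids with at
most $s$ circuit sizes, the case $r=0$ being trivial. By \autoref{thm:main},
there is a cocircuit $D$ with $|D|\leq2^k$. The restriction to $E-D$ has rank
$r-1$ and at most $s$ circuit sizes, so $|E|\leq2^k(r-1)+2^k$.

By induction there is also a linear map
$\varphi:\spn{E-D}\to\GF(2)^{k+1}$ that is nonzero on $E-D$. Fix $e\in D$.
For every $f\in D$, the vector $e+f$ lies in $\spn{E-D}$. Since
$|D|<2^{k+1}$, we can extend $\varphi$ linearly by choosing $\varphi(e)$
different from all the vectors $\varphi(e+f)$ with $f\in D$. The extension is
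nonzero on every element of $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beavers2005}
B.~Beavers and J.~Oxley,
On pancyclic representable matroids,
\emph{Discrete Math.} \textbf{305} (2005), 337--343.

\bibitem{Delsarte1973}
P.~Delsarte,
Four fundamental parameters of a code and their combinatorial significance,
\emph{Information and Control} \textbf{23} (1973), 407--438.

\bibitem{Ding1995}
G.~Ding, B.~Oporowski, and J.~Oxley,
On infinite antichains of matroids,
\emph{J. Combin. Theory Ser. B} \textbf{63} (1995), 21--40.

\bibitem{Edmonds1965}
J.~Edmonds,
Lehman's switching game and a theorem of Tutte and Nash-Williams,
\emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 73--77.

\bibitem{Frankl1986}
P.~Frankl,
Orthogonal vectors in the $n$-dimensional cube and codes with missing distances,
\emph{Combinatorica} \textbf{6} (1986), 279--285.

\bibitem{Gao2022}
J.~Gao, Q.~Huo, C.-H.~Liu, and J.~Ma,
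A unified proof of conjectures on cycle lengths in graphs,
\emph{Int. Math. Res. Not. IMRN} (2022), no.~10, 7615--7653.

\bibitem{Kardos2017}
F.~Kardo\v{s}, D.~Kr\'al', A.~Liebenau, and L.~Mach,
First order convergence of matroids,
\emph{European J. Combin.} \textbf{59} (2017), 150--168.

\bibitem{Karger2000}
D.~R.~Karger,
Minimum cuts in near-linear time,
\emph{J. ACM} \textbf{47} (2000), 46--76.

\bibitem{Lemos2011}
M.~Lemos, T.~J.~Reid, and H.~Wu,
On the circuit-spectrum of binary matroids,
\emph{European J. Combin.} \textbf{32} (2011), 861--869.

\bibitem{Lev1996}
V.~F.~Lev,
Structure theorem for multiple addition and the Frobenius problem,
\emph{J. Number Theory} \textbf{58} (1996), 79--88.

\bibitem{Murty1971}
U.~S.~R.~Murty,
Equicardinal matroids,
\emph{J. Combin. Theory Ser. B} \textbf{11} (1971), 120--126.

\bibitem{Nathanson1996}
M.~B.~Nathanson,
\emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets},
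Graduate Texts in Mathematics, vol.~165, Springer, New York, 1996.

\bibitem{Oxley2011}
J.~Oxley,
\emph{Matroid Theory}, second ed.,
Oxford University Press, Oxford, 2011.

\bibitem{Sudakov2008}
B.~Sudakov and J.~Verstra\"ete,
Cycle lengths in sparse graphs,
\emph{Combinatorica} \textbf{28} (2008), 357--372.

\bibitem{Wei2026}
B.~Wei, H.~Wu, and S.~Zhang,
Circuit spectra for binary matroids,
preprint, 2026, arXiv:2611.23730.

\end{thebibliography}
\end{document}
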